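\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,algorithm,algorithmic}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\whcS}{\widehat{\cS}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\MAR}{\mathsf{MAR}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Why Two Measures of Coherence? A Short Proof of\\ Exact Model Selection by One-Step Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bajwa, Calderbank, and Jafarpour proved that one-step thresholding (OST) finds the support of a randomly placed sparse vector with arbitrary nonzero values, provided the design matrix has small worst-case and average coherence. Their argument rests on two Doob martingales over a random permutation. This paper gives a short, self-contained proof that uses no martingale. The signal is written as a constant vector plus the average of its differences with its $p$ cyclic reflections. Average coherence controls the constant vector. Each reflection pairs up the coordinates, and exchanging entries within pairs produces independent random signs, so worst-case coherence and Hoeffding's inequality control the differences. A union bound finishes the proof. The threshold and the constants in the conditions are unchanged, three hypotheses are dropped, and the failure probability improves from $6p^{-1}$ to $5p^{-3}$. The guarantees for partial model selection and sorted thresholding follow from the same estimate.
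\end{abstract}

\section{Introduction}
\subsection{Background}
Suppose that a vector $\beta\in\C^p$ with $k$ nonzero entries is observed through $y=X\beta+\eta$, where $X$ is an $n\times p$ matrix with unit-norm columns $\mathrm{x}_j$ and $\eta$ is noise. \emph{Model selection} asks for the support $\cS$ of $\beta$. A very cheap method is to correlate $y$ with every column and keep the large correlations. This is \emph{one-step thresholding} (Algorithm~\ref{alg:ost}).

Bajwa, Calderbank, and Jafarpour \cite{BCJ} analyzed OST in terms of the \emph{worst-case coherence} and the \emph{average coherence} of $X$,
\[
 \mu \doteq \max_{i\ne j}\big|\langle \mathrm{x}_i,\mathrm{x}_j\rangle\big|,
 \qquad
 \nu \doteq \frac{1}{p-1}\max_i\Big|\sum_{j\ne i}\langle \mathrm{x}_i,\mathrm{x}_j\rangle\Big|.
\]
Their main result, \cite[Theorem~1]{BCJ}, allows $k$ to be of order $n/\log p$ for suitable deterministic matrices, such as Alltop Gabor frames. Only the positions of the nonzero entries are random. Their values, and in particular their signs, are arbitrary.

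\begin{algorithm}[t]
\caption{One-Step Thresholding (OST)}\label{alg:ost}
\textbf{Input:} Design $X$, observation $y$, threshold $\lambda>0$\\
\textbf{Output:} Estimated support $\whcS$
\begin{algorithmic}
\STATE $f\leftarrow X^\tH y$
\STATE $\whcS\leftarrow\{i:|f_i|>\lambda\}$
\end{algorithmic}
\end{algorithm}

\subsection{Main Contributions}
We give a simpler proof of that theorem at full strength. Its difficulty lies in bounding the interference $(X^\tH X-I)\beta$, each coordinate of which is a weighted sum of dependent random variables. Our starting point is the identity
\begin{equation}\label{eq:identity}
 \beta_j=\bar\beta+\frac1p\sum_{r\in\Z_p}(\beta_j-\beta_{r-j}),
 \qquad \bar\beta\doteq\frac1p\sum_{l\in\Z_p}\beta_l,
\end{equation}
where coordinates are indexed by the integers modulo $p$. It holds because $r-j$ runs through $\Z_p$ as $r$ does.

The two parts of \eqref{eq:identity} match the two measures of coherence. The interference from the constant part is bounded deterministically by means of $\nu$. For each $r$, the interference from the differences $\beta_j-\beta_{r-j}$ is distributed as a sum with independent random signs, whose coefficients are bounded by means of $\mu$. The only probabilistic inequalities we need are the tail bound for such a sum (proved in the Appendix), the tail of a Gaussian variable, and the union bound.

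\subsection{Relationship to Previous Work}
The proof in \cite{BCJ} treats coordinates inside and outside the support separately, in its Lemmas~3 and~4. Each lemma conditions on one value of a random permutation, builds a Doob martingale, bounds its increments and the sum of their squares, and applies Azuma's inequality. The later paper \cite{BCM} builds on these lemmas, and the extension to group sparsity in \cite{BM} again uses a Doob martingale.

The two lemmas could be replaced by a general concentration inequality for weighted sums of exchangeable variables, but this moves the work into the cited result. Gan, Do, and Tran \cite{GDT} obtain such an inequality from Stein's method of exchangeable pairs (see the account in \cite{Barber}). Barber \cite{Barber} derives a sharper one from a supermartingale for sampling without replacement. Lee and Kim \cite{LK} sharpen it further by solving an extremal problem on Hamming slices and applying a hypergeometric martingale bound. One could also split the weights by sign and invoke the theory of negative association \cite{JP}. We claim no new concentration inequality, and the constants in \cite{GDT,Barber,LK} are better than ours.

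The work closest in method is that of Kim, Balakrishnan, and Wasserman \cite{KBW}. They bound permuted $U$-statistics and linear statistics by combining Hoeffding's averaging over disjoint pairs \cite{Hoeffding} with a symmetrization that they credit to D\"umbgen \cite{Duembgen}. The idea of obtaining random signs by exchanges within pairs belongs to this line of work. There the pairing is itself random, and the average over it is handled by Jensen's inequality applied to a moment generating function. We use instead the $p$ fixed pairings $j\leftrightarrow r-j$, which are the classical schedule for a round-robin tournament. They give the pointwise identity \eqref{eq:identity} for both even and odd $p$, and they are few enough for a union bound.

Finally, Schnass and Vandergheynst \cite{SV} analyzed thresholding under the assumption that the signal has independent random signs. Our proof shows that a short argument of that kind remains available without the assumption. The last step, from a bound on $\|f-\beta\|_\infty$ to support recovery, is standard and is the same as in \cite{BCJ}.

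\subsection{Notation}
Logarithms are natural, $(\cdot)^\tH$ is the conjugate transpose, and $\bone$ is the all-ones vector. The columns of $X$ and the entries of $\beta$ are indexed by $\Z_p=\{0,\dots,p-1\}$ with addition modulo $p$. This is only a labeling, and $p$ need not be prime. We write $H\doteq X^\tH X-I$, so that
\begin{equation}\label{eq:H}
 \max_{i,j}|H_{ij}|=\mu,\qquad \|H\bone\|_\infty=(p-1)\nu .
\end{equation}

\subsection{Organization}
Section~\ref{sec:results} gives the assumptions and the results, and compares them with those of \cite{BCJ}. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:conc} concludes.

\section{Model Selection Using One-Step Thresholding}\label{sec:results}
\subsection{Assumptions}
We work in the model of \cite[Sections~II-A and~V]{BCJ}. Let $1\le k<n\le p$, and let $X\in\C^{n\times p}$ have unit-norm columns. (A random design, independent of the signal and the noise, is handled by conditioning on it.) Fix any vector in $\C^p$ with $k$ nonzero entries, and let $\beta$ be a uniformly random permutation of it. The noise $\eta$ has the complex Gaussian law $\mathcal{CN}(0,\sigma^2I)$ with $\sigma>0$. The quantities
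\[
 \beta_{\min}\doteq\min_{i\in\cS}|\beta_i|,\qquad
 \MAR\doteq\frac{k\beta_{\min}^2}{\|\beta\|_2^2},\qquad
 \SNR\doteq\frac{\|\beta\|_2^2}{n\sigma^2}
\]
do not depend on the permutation. The last two are the minimum-to-average ratio and the signal-to-noise ratio.

\subsection{Main Results}
\begin{definition}[The Coherence Property \cite{BCJ}]
The coherence property consists of the two inequalities
\begin{align}
 \mu&\le \frac{0.1}{\sqrt{2\log p}},\tag{CP-1}\label{eq:cp1}\\
 \nu&\le \frac{\mu}{\sqrt n}.\tag{CP-2}\label{eq:cp2}
\end{align}
\end{definition}
We need only the second of these. Fix $t\in(0,1)$. Throughout, OST is run with the threshold of \cite{BCJ},
\begin{equation}\label{eq:lambda}
 \lambda\doteq\max\Big\{\frac{10\mu\sqrt{n\,\SNR}}{t},\ \frac{\sqrt2}{1-t}\Big\}\sqrt{2\sigma^2\log p}.
\end{equation}

\begin{theorem}[Exact Model Selection Using OST]\label{thm:exact}
Let $X$ satisfy \eqref{eq:cp2}. Write $\mu=c_1n^{-1/\gamma}$ with $c_1>0$ and $\gamma\in\{0\}\cup[2,\infty)$, where $\gamma=0$ stands for $\mu=0$, and put $c_2\doteq(20c_1)^2$. If
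\begin{equation}\label{eq:n}
 n>\max\Bigg\{\frac{8(1-t)^{-2}}{\SNR\cdot\MAR}\,2k\log p,\ \
 \Big(\frac{c_2t^{-2}}{\MAR}\,2k\log p\Big)^{\gamma/2}\Bigg\},
\end{equation}
then $\Pr(\whcS\ne\cS)\le5p^{-3}$.
\end{theorem}

The second result covers signals whose small entries cannot be detected. It also covers \emph{sorted OST} (SOST), which is given $k$ and returns the indices of the $k$ largest values of $|f_i|$. Put
\begin{equation}\label{eq:Delta}
 \Delta_t\doteq\max\Big\{\frac{400\mu^2}{t^2},\ \frac{8}{(1-t)^2\,n\,\SNR}\Big\}\,2k\log p.
\end{equation}

\begin{theorem}[Partial and Sorted Model Selection]\label{thm:partial}
Let $X$ satisfy \eqref{eq:cp2}. With probability at least $1-5p^{-3}$,
\begin{equation}\label{eq:sandwich}
 \Big\{i:\ \frac{k|\beta_i|^2}{\|\beta\|_2^2}>\Delta_t\Big\}\ \subseteq\ \whcS\ \subseteq\ \cS .
\end{equation}
If $\MAR>\Delta_t$, then on the same event both OST and SOST return $\cS$.
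\end{theorem}

\subsection{Discussion}
Theorem~1 of \cite{BCJ} is Theorem~\ref{thm:exact} with three further hypotheses, namely \eqref{eq:cp1}, $p\ge128$, and $n>2k\log p$, and with the weaker conclusion $\Pr(\whcS\ne\cS)\le6p^{-1}$. It is therefore contained in Theorem~\ref{thm:exact}.

Theorem~\ref{thm:partial} contains the other model-selection results of that paper. Its first assertion gives \cite[Theorem~5]{BCJ}. Its second gives \cite[Theorems~2--4]{BCJ}, since \eqref{eq:n} implies $\MAR>\Delta_t$, as shown below. For SOST, which does not involve $t$, one may take any $t$ for which the condition holds.

\section{Proofs of Main Results}\label{sec:proofs}
We first bound the interference $H\beta$. We then add the noise and compare the total with the threshold.

\begin{lemma}[Interference]\label{lem:main}
With probability at least $1-4p^{-3}$,
\[
 \|H\beta\|_\infty\le\big(\sqrt k\,\nu+9\mu\sqrt{2\log p}\,\big)\|\beta\|_2 .
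\]
\end{lemma}

\begin{proof}
We may assume $\mu>0$, since otherwise $H=0$. Multiplying \eqref{eq:identity} by $H_{ij}$ and summing over $j$ gives
\begin{equation}\label{eq:split}
 (H\beta)_i=\bar\beta\,(H\bone)_i+\frac1p\sum_{r\in\Z_p}T_{i,r}(\beta),
 \qquad T_{i,r}(\beta)\doteq\sum_{j\in\Z_p}H_{ij}(\beta_j-\beta_{r-j}).
\end{equation}
By Cauchy--Schwarz, $|\bar\beta|\le\sqrt k\|\beta\|_2/p$. By \eqref{eq:H}, the first term in \eqref{eq:split} therefore has modulus at most $\sqrt k\,\nu\|\beta\|_2$. It remains to show that, with the stated probability, every $|T_{i,r}(\beta)|$ is at most $u\doteq9\mu\|\beta\|_2\sqrt{2\log p}$.

Fix $i$ and $r$. The map $j\mapsto r-j$ is its own inverse. Its fixed points contribute nothing to $T_{i,r}$, and it splits the other indices into a family $\cM$ of disjoint pairs. Hence
\[
 T_{i,r}(\beta)=\sum_{e\in\cM}b_e,\qquad b_{\{j,l\}}\doteq(H_{ij}-H_{il})(\beta_j-\beta_l).
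\]
Because the pairs are disjoint, every realization of $\beta$ satisfies
\[
 \sum_{e\in\cM}|b_e|^2\le4\mu^2\sum_{\{j,l\}\in\cM}2\big(|\beta_j|^2+|\beta_l|^2\big)\le8\mu^2\|\beta\|_2^2 .
\]

Exchanging the two entries of $\beta$ in a pair $e$ negates $b_e$ and leaves the other terms unchanged. Draw independent uniform signs $(\varepsilon_e)_{e\in\cM}$, independently of $\beta$, and form $\beta'$ by making this exchange in each pair with $\varepsilon_e=-1$. The law of $\beta$ is invariant under every fixed permutation, so $\beta'$ has the same law as $\beta$. Thus $T_{i,r}(\beta)$ has the same law as $T_{i,r}(\beta')=\sum_e\varepsilon_eb_e$. Hoeffding's inequality (Proposition~\ref{prop:hoeffding}), applied to the signs with $\beta$ held fixed, gives
\[
 \Pr\big(|T_{i,r}(\beta)|>u\big)\le4\exp\Big(-\frac{u^2}{32\mu^2\|\beta\|_2^2}\Big)=4p^{-81/16}\le4p^{-5}.
\]
A union bound over the $p^2$ choices of $(i,r)$ completes the proof.
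\end{proof}

\begin{proof}[Proof (Theorems~\ref{thm:exact} and~\ref{thm:partial})]
Since $n\sigma^2\,\SNR=\|\beta\|_2^2$, the threshold \eqref{eq:lambda} is
\[
 \lambda=\max\Big\{\frac At,\frac B{1-t}\Big\},\qquad
 A\doteq10\mu\|\beta\|_2\sqrt{2\log p},\qquad B\doteq2\sigma\sqrt{\log p}.
\]
Condition \eqref{eq:cp2} and $k<n$ give $\sqrt k\,\nu\le\mu$, and $p\ge2$ gives $\sqrt{2\log p}\ge1$. So Lemma~\ref{lem:main} shows that $\|H\beta\|_\infty\le A$, except with probability $4p^{-3}$. Each entry of $X^\tH\eta$ has law $\mathcal{CN}(0,\sigma^2)$, so its modulus exceeds $B$ with probability $\mathrm{e}^{-B^2/\sigma^2}=p^{-4}$. As $f-\beta=H\beta+X^\tH\eta$, we conclude that, with probability at least $1-5p^{-3}$,
\[
 \|f-\beta\|_\infty\le A+B\le t\lambda+(1-t)\lambda=\lambda .
\]

On this event, $|f_i|\le\lambda$ whenever $\beta_i=0$, and $|f_i|>\lambda$ whenever $|\beta_i|>2\lambda$. Comparing \eqref{eq:lambda} with \eqref{eq:Delta} shows that $(2\lambda)^2=\Delta_t\|\beta\|_2^2/k$, and \eqref{eq:sandwich} follows. If $\MAR>\Delta_t$, then $\beta_{\min}>2\lambda$. In that case the $k$ indices in $\cS$ are exactly those with $|f_i|>\lambda$, so both algorithms return $\cS$. This proves Theorem~\ref{thm:partial}.

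For Theorem~\ref{thm:exact}, the two inequalities in \eqref{eq:n} rearrange to
\[
 \MAR>\frac{8}{(1-t)^2\,n\,\SNR}\,2k\log p
 \qquad\text{and}\qquad
 \MAR>\frac{400\mu^2}{t^2}\,2k\log p .
\]
The second uses $c_2n^{-2/\gamma}=400\mu^2$ when $\gamma\ge2$, and is trivial when $\mu=0$. Together they say that $\MAR>\Delta_t$, so Theorem~\ref{thm:partial} applies.
\end{proof}

\begin{remark}
The entries of $H\beta$ on and off $\cS$ form the two vectors bounded in the \emph{statistical orthogonality condition} of \cite{BCJ}. Lemma~\ref{lem:main} therefore also supplies the interference bounds used in the signal-recovery result \cite[Theorem~6]{BCJ}. That result needs in addition Tropp's estimate for the conditioning of random submatrices \cite{Tropp}, which we do not reprove and which plays no part in model selection.
\end{remark}

\section{Conclusions}\label{sec:conc}
The model-selection guarantees of \cite{BCJ} follow from one averaging identity and the tail bound for a sum with random signs. The identity also explains why two measures of coherence appear. Average coherence bounds the interference from the mean of the signal, which no permutation changes. Worst-case coherence bounds the interference from differences of entries, whose signs a random permutation makes random.

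\appendix[Concentration Inequality]
We include the standard proof of the one concentration inequality used above.

\begin{proposition}[Hoeffding's Inequality for Random Signs \cite{Hoeffding}]\label{prop:hoeffding}
Let $V>0$, let $b_1,\dots,b_m\in\C$ satisfy $\sum_e|b_e|^2\le V$, and let $\varepsilon_1,\dots,\varepsilon_m$ be independent and uniform on $\{-1,1\}$. Then, for every $u>0$,
\[
 \Pr\Big(\Big|\sum_e\varepsilon_eb_e\Big|>u\Big)\le4\exp\Big(-\frac{u^2}{4V}\Big).
\]
\end{proposition}

\begin{proof}
If the $b_e$ are real, then $\E\exp(\theta\sum_e\varepsilon_eb_e)=\prod_e\cosh(\theta b_e)\le\exp(\theta^2V/2)$. Markov's inequality with $\theta=s/V$ gives $\Pr(\sum_e\varepsilon_eb_e>s)\le\exp(-s^2/(2V))$ for $s>0$. In general, a complex number $w$ with $|w|>u$ has one of the four quantities $\pm\operatorname{Re}w$, $\pm\operatorname{Im}w$ larger than $u/\sqrt2$. Apply the real case to each of them with $s=u/\sqrt2$.
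\end{proof}

\end{document}
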